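\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\lam{\lambda}\def\D{\Delta}
\def\LL{\mathcal L}\def\fg{\mathfrak g}\def\fh{\mathfrak h}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\QQ{\mathbb Q}
\def\ot{\otimes}\def\op{\oplus}\def\sub{\subseteq}\def\vac{\mathbf 1}
\def\ad{\operatorname{ad}}\def\Res{\operatorname{Res}}\def\Vir{\mathrm{Vir}}

\begin{document}
\title{Structure of Lie algebras graded by indefinite root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $Q$ be a nondegenerate even lattice of rank $d$ containing six orthogonal hyperbolic planes. We prove that the Lie algebras graded by the root system of $Q$ are coordinatized by conformal vertex algebras of central charge $26-d$.
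\end{abstract}
\maketitle

\section{Introduction}
Lie algebras graded by a finite root system were defined in 1992 by S.~Berman and R.~Moody \cite{BM}, who used them to study the intersection matrix algebras that P.~Slodowy \cite{Sl} had attached to singularities. Their recognition theorem describes such a Lie algebra, up to its center, by a coordinate algebra. In types $D$ and $E$ the Lie algebra is $\fg\ot A$ with $A$ commutative. The other finite root systems were treated in \cite{BZ}, \cite{ABG} and \cite{BS}. E.~Neher \cite{N} and M.~Yousofzadeh \cite{Y} extended the theory to infinite root systems which are locally finite.

All these root systems are positive definite, while those of most singularities are not. If a surface singularity in $\C^3$ is not simple, parabolic or hyperbolic, then its Milnor lattice $Q$ is indefinite. After a change of sign, its vanishing cycles are exactly the vectors $\a$ with $(\a,\a)=2$ and $(\a,Q)=\Z$ \cite{E}. Much less is known about indefinite root systems. Gradings of Kac--Moody algebras by Kac--Moody root systems are studied in \cite{Ne} and \cite{BR}. The lattice vertex algebra $V_Q$ provides a Lie algebra with prescribed real roots, and an upper bound for its root multiplicities \cite{F}, \cite{B1}, \cite{SY}. We know of no coordinatization theorem in this setting.

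We prove one for every nondegenerate even lattice $Q$ containing six orthogonal hyperbolic planes. Examples are the even unimodular lattices of signature $(m,n)$ with $m,n\geq6$, among them the Milnor lattice of $x^2+y^3+z^{19}$. A Lie algebra is called root graded if its weights are vectors of $Q$ of norm at most $2$, it is generated by its nonzero weight spaces, and it contains root vectors satisfying the Chevalley relations. Let $d$ be the rank of $Q$. For a nonnegatively graded conformal vertex algebra $W$ of central charge $26-d$, the physical states of $V_Q\ot W$ give a root graded Lie algebra $\LL(W)$. This is the construction by which R.~Borcherds \cite{B2} obtained the monster Lie algebra. Our main result, Theorem \ref{main}, is the converse:

\smallskip
{\it Up to its center, every root graded Lie algebra is $\LL(W)$ for a unique $W$.}
\smallskip

\noindent Thus the vertex algebra axioms and the number $26$ are forced by the Chevalley relations and the bound on the weights. As a consequence, the Lie algebra of physical states of $V_Q$ is generated by its real root vectors and has a presentation of intersection matrix type. In particular, the upper bound for the root multiplicities is attained at every root (Corollary \ref{pres}).

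The proofs for finite root systems rest on complete reducibility, which is not available here. Instead we study, for an isotropic vector $p$, the sum of the weight spaces $\LL_\b$ with $(\b,p)=1$. The Frenkel--Kac construction \cite{FK} identifies it with a lattice vertex algebra tensored with a vector space $W$. In Section 3 we compare these identifications for several $p$ and obtain the vertex algebra structure of $W$. In Section 4 we recover the Lie algebra from $W$.

Several ideas are borrowed. Our Heisenberg operators are those of \cite{DDF}, applied to Kac--Moody algebras in \cite{F} and \cite{GN}. Lemma \ref{GT} is due to P.~Goddard and C.~Thorn \cite{GT}. The appearance of a Virasoro algebra in Lemma \ref{vir} is parallel to Y.~Billig's construction of modules for toroidal algebras \cite{Bi}. The idea that such symmetries determine string amplitudes appears in \cite{M}.

\section{Preliminaries}
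All vector spaces are complex. We fix a nondegenerate even lattice $Q$ of rank $d$, and a sublattice $H$ which is an orthogonal sum of six hyperbolic planes. We write $\fh:=\C\ot Q$ and $\b^2:=(\b,\b)$.

\subsection{Lattices and roots}
By a {\it plane} we mean a sublattice $U=\Z p+\Z q$ of $H$ with a chosen basis such that $p^2=q^2=0$ and $(p,q)=1$. The bases of planes $U_i$, $U'$ are denoted by $p_i,q_i$ and $p',q'$. The complement in $H$ of $k$ orthogonal planes is even unimodular of signature $(6-k,6-k)$, so it is a sum of $6-k$ planes.

A sequence $v_1,\dots,v_k$ in $Q$ is {\it unimodular} if the map $Q\to\Z^k$, $\lam\mapsto((\lam,v_i))_i$, is onto. Set
$$R:=\{\b\in Q\mid\b^2\leq2\},\qquad \D:=\{\a\in Q\mid \a^2=2,\ \a\text{ is unimodular}\}.$$
From now on the word {\it root} means an element of $\D$. A sublattice $P$ containing two orthogonal planes $U,U'$ is spanned by the roots
$$\a_v:=v+q+(1-v^2/2)p\qquad(v\in P\cap U^\perp),$$
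because $\a_v+\a_{v'}-\a_{v+v'}-\a_0=(v,v')p$.

\begin{Lemma}\label{free}
Let $P$ be $Q$ or the complement of a plane, and let $v_1,\dots,v_4\in Q$. There is a plane $U'\sub P$ orthogonal to all $v_i$. For each $\lam\in Q$ there is a root $\a\in\lam+U'$ with $(\a,p')=1$.
\end{Lemma}
\begin{proof}
The orthogonal group of a sum of $m\geq2$ planes is transitive on primitive vectors of a given norm \cite{W}. So each vector of such a sum lies in a plane. Apply this successively to the projections of the $v_i$, starting in $H\cap P$. Then take $\a=v+q'+(1-v^2/2)p'$, where $v$ is the projection of $\lam$ on $U'^\perp$.
\end{proof}

We call such a root {\it free over} the $v_i$. It has the same products with the $v_i$ as $\lam$, it is not in their rational span, and it extends every unimodular subsequence of them to a unimodular sequence.

\begin{Lemma}\label{gen}
Let $P$ be as in Lemma \ref{free}.

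(i) Let $\rho\in\D\cap P$. Every root of $P$ is obtained from the roots $\b\in P$ with $|(\rho,\b)|\leq1$ by repeatedly adding two roots whose product is $-1$.

(ii) Let $\varphi$ map $\D\cap P$ to an abelian group. If $\varphi(-\a)=-\varphi(\a)$, and $\varphi(\a+\b)=\varphi(\a)+\varphi(\b)$ whenever $(\a,\b)=-1$, then $\varphi$ extends to a homomorphism on $P$.
\end{Lemma}
\begin{proof}
All vectors are taken in $P$.

(i) Given a root $\b$, take $\g$ free over $\rho,\b$ with $(\g,\b)=1$. Then $\b$ is the sum of the roots $\g$ and $\b-\g$, and each of them forms a unimodular pair with $\rho$. If $\rho,\b$ is already unimodular, we may also require $(\g,\rho)$ to be the sign of $(\b,\rho)$. Now use induction on $|(\b,\rho)|$.

(ii) Call a root $\a$ {\it adapted} to a unimodular vector $v$ if the pair $v,\a$ is unimodular and $(\a,v)=v^2/2$. Then $v-\a$ is a root, and we put $\Phi(v):=\varphi(\a)+\varphi(v-\a)$.

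Two adapted roots with $(\a,\a')=1$ give the same value, since
$$\varphi(\a)-\varphi(\a')=\varphi(\a-\a')=\varphi(v-\a')-\varphi(v-\a).$$
For arbitrary adapted $\a,\a'$, take an adapted $\a''$ free over $v,\a,\a'$. As $v,\a,\a''$ is unimodular, some adapted root has product $1$ with both $\a$ and $\a''$. The same holds for $\a'$ and $\a''$. So $\Phi$ is well defined, and it agrees with $\varphi$ on roots.

If $v,v'$ is unimodular, take $\a$ free over $v,v'$ with $(\a,v)=v^2/2$ and $(\a,v')=-v'^2/2$. Then
$$\Phi(v)+\Phi(v')=\varphi(v-\a)+\varphi(v'+\a)=\Phi(v+v').$$
For any $v\in P$ put $\Psi(v):=\Phi(v+\a)-\Phi(\a)$, with $\a$ free over $v$. If $\a''$ is free over $v,\a$, then $\Phi(v+\a)+\Phi(\a'')=\Phi(\a)+\Phi(v+\a'')$. Hence $\Psi(v)$ does not depend on $\a$, and $\Psi$ extends $\Phi$. Finally take $\a$ free over $v,v'$, take $\a'$ free over $v,v',\a$ with $(\a,\a')=-1$, and take $\a''$ free over all four. Additivity on unimodular pairs gives
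$$\Psi(v)+\Psi(v')=\Phi(v+v'+\a+\a')-\Phi(\a+\a')=\Phi(v+v'+\a'')-\Phi(\a'').$$
So $\Psi$ is additive.
\end{proof}

\subsection{Vertex algebras}
Our references are \cite{FLM} and \cite{K2}. Let $\hat Q$ be the central extension of $Q$ by $\{\pm1\}$ with commutator $(-1)^{(\a,\b)}$. Letters $a,b$ denote elements of $\hat Q$ over $\a,\b$. For a nondegenerate sublattice $P$, the lattice vertex algebra $V_P$ is spanned by the vectors $fb$, where $\b\in P$ and $f$ is a polynomial in the operators $\xi(-n)$, $n>0$, $\xi\in P$. We have
$$Y(a,z)=E^-(\a,z)E^+(\a,z)\,a\,z^{\a},\qquad E^{\pm}(\a,z)=\exp\Big(-\sum_{\pm n>0}\frac{\a(n)}{n}z^{-n}\Big).$$
Its Virasoro operators are denoted by $L^P_m$. For $\a\in\D$ we call $Y(a,z)$ a {\it root field}. If $P$ is spanned by roots, then $V_P$ is irreducible under the coefficients of the root fields, and only scalars commute with them.

We use three standard facts about fields on a space with a distinguished vector $\vac$. The first is Dong's lemma. The second is that $T\vac=0$ and $[T,x(z)]=\partial x(z)$ imply $x(z)\vac=e^{zT}x_{-1}\vac$. The third is the {\it uniqueness principle}: a field is zero if it kills $\vac$ and is local with a family of fields whose coefficients, applied to $\vac$, span the space.

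\begin{Definition}
A {\it coordinate algebra} is a nonzero vertex algebra $W=\bigoplus_{n\geq0}W_n$ with a conformal vector of central charge $26-d$, such that $L_0$ acts on $W_n$ by $n$. No condition is imposed on the dimensions of the $W_n$. The universal Virasoro vertex algebra of central charge $26-d$ is denoted by $\Vir$.
\end{Definition}

We need the no-ghost theorem for modules without an invariant form, so we include its proof. Let $\Pi$ be a Fock space for two vectors $p,q$ with $p^2=q^2=0$ and $(p,q)=1$, on which $p(0)=1$. Let $\Pi_0\sub\Pi$ consist of the polynomials in the $p(-n)$ alone.

\begin{Lemma}[Goddard--Thorn]\label{GT}
Let $N=\bigoplus_{n\geq0}N_{h+n}$ be a Virasoro module of central charge $24$, graded by $L_0$. Let $T$ be the space of primary vectors in $\Pi_0\ot N$, and put $\mathcal S:=\sum_{n>0}L_{-n}(\Pi\ot N)$.

(i) Taking the constant term is a bijection $T\to N$.

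(ii) Every primary vector of weight one in $\Pi\ot N$ is congruent modulo $\mathcal S$ to a unique element of $T$.
\end{Lemma}
\begin{proof}
(i) Let $\mathcal U$ be the enveloping algebra of the span of the $L_n$, $n>0$. It preserves $\Pi_0$. If $f\in\Pi_0$ involves $p(-m)$ with $m$ maximal, then $L_mf=m\,\partial f/\partial p(-m)\neq0$. So only the constants are primary, and the constant term embeds $\Pi_0$ in the graded dual of $\mathcal U$. The dimensions agree, so this is an isomorphism. Hence $T=\operatorname{Hom}_{\mathcal U}(\mathcal U,N)=N$.

(ii) Filter $\Pi$ by the degree in the $q(-n)$. The operator $L_{-n}$ raises this degree by at most one. Its leading term is multiplication by $q(-n)+\sum_{0<j<n}q(-j)p(j-n)$, and these elements freely generate the polynomial algebra $\Pi$ over $\Pi_0$. By the Poincar\'e--Birkhoff--Witt theorem, $\Pi\ot N=(\Pi_0\ot N)\op\mathcal S$.

A vector of weight one in $\mathcal S$ is $L_{-1}u+L_{-2}v$, with $u,v$ of weights $0,-1$. Since the central charge is $26$, we have modulo $\mathcal S$
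$$L_1L_{-1}u\equiv0,\quad L_2L_{-1}u\equiv3L_1u,\quad L_1^2L_{-1}u\equiv-2L_1u,$$
$$L_1L_{-2}v\equiv0,\quad L_2L_{-2}v\equiv9v,\quad L_1^2L_{-2}v\equiv-6v.$$
So in weight one, $L_1$ and $L_2+\frac32L_1^2$ respect the direct sum. They generate $\mathcal U$, so both components of a primary vector are primary.
\end{proof}

\section{Root graded Lie algebras}
\begin{Definition}\label{def}
A Lie algebra $\LL$ containing $\fh$ as an abelian subalgebra is {\it $R$-graded} if the following hold.

(i) $\LL=\bigoplus_{\b\in R}\LL_\b$, where $h\in\fh$ acts on $\LL_\b$ by $(h,\b)$.

(ii) For each $a\in\hat Q$ over a root $\a$ an element $e_a\in\LL_\a$ is given, and
$$e_{-a}=-e_a,\qquad [e_a,e_{a^{-1}}]=\a,\qquad [e_a,e_b]=e_{ab}\ \text{ if }(\a,\b)=-1.$$

(iii) $\LL_0=\sum_{\b\neq0}[\LL_\b,\LL_{-\b}]$.
\end{Definition}

By (i), $[e_a,e_b]=0$ if $(\a,\b)\geq0$. Let $\fg$ be the subalgebra generated by the $e_a$. A {\it module} will mean a subquotient $M$ of $\LL$ under $\fg$. When the sign does not matter, we write $e_\a$ for the action of $e_a$. By (i), the $\a$-strings of weights are finite. So $\mathfrak{sl}_2$-theory gives
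\begin{equation}\label{sl2}
\parbox{4.2in}{if $(\a,\g)<0$, then $e_\a$ is injective on $M_\g$; if $(\a,\g)>0$, then $e_\a e_{-\a}$ is invertible on $M_\g$, and its inverse is a polynomial in $e_\a e_{-\a}$.}
\end{equation}
This uses only the action of $e_{\pm\a}$.

\subsection{The Lie algebra $\LL(W)$}
Let $W$ be a coordinate algebra, so that $V_Q\ot W$ has central charge $26$. Let $\mathcal P$ be its space of primary vectors of weight one, and put $\mathcal N:=\mathcal P\cap\sum_{n>0}L_{-n}(V_Q\ot W)$. For $u\in\mathcal P$ the operator $u_{(0)}$ commutes with the Virasoro algebra. Hence $\mathcal P/\mathcal N$ is a Lie algebra under $[u,v]=u_{(0)}v$; see \cite{B1}. Let $\LL(W)$ be the subalgebra generated by its components of nonzero degree in $Q$.

Given $\b\neq0$, apply Lemma \ref{GT} to $p,q\in\fh$ chosen with $(p,\b)=1$. We get
\begin{equation}\label{mult}
\LL(W)_\b\cong(F\ot W)_{1-\b^2/2},
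\end{equation}
where $F$ is a polynomial algebra with $d-2$ generators in each positive degree. In particular $\fh$ embeds in $\LL(W)$ by $h\mapsto h(-1)\vac$. With $e_a:=a\ot\vac$, the formula for $Y(a,z)$ shows that $\LL(W)$ is $R$-graded.

\subsection{The space attached to a plane}
Let $\LL$ be $R$-graded. For each plane $U$ choose $t,s\in\hat Q$ over $p$ and $p+q$. For a module $M$ put $M^U:=\bigoplus_{(\b,p)=1}M_\b$.

\begin{Proposition}\label{chart}
Let $P:=U^\perp$.

(i) There are elements $A(\xi,n)\in\fg_{np}$, linear in $\xi\in\C\ot P$, such that for all roots $\a\in P$,
$$[A(\xi,n),e_{at^m}]=(\xi,\a)e_{at^{m+n}},\quad [e_{at^m},e_{a^{-1}t^n}]=A(\a,m+n)+m\delta_{m,-n}\,p.$$

(ii) Let $W^U_N$ be the subspace of $\LL_{q+(1-N)p}$ killed by all $A(\xi,n)$ with $n>0$, and put $W^U:=\bigoplus_{N\geq0}W^U_N$. Then $\LL^U\cong V_P\ot W^U$, where $A(\xi,n)$ acts as $\xi(n)\ot1$ and $e_{at^n}$ acts as $a_{(n)}\ot1$ for $\a\in\D\cap P$.
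\end{Proposition}
\begin{proof}
(i) For a root $\a\in P$ put $A(\a,n):=[e_{at^n},e_{a^{-1}}]$. The Jacobi identity gives $[A(\a,n),e_{bt^m}]=(\a,\b)e_{bt^{m+n}}$ when $|(\a,\b)|\leq1$. By Lemma \ref{gen}(i) this holds for all roots $\b\in P$.

Fix $n\neq0$ and put $f_a(i):=[e_{at^i},e_{a^{-1}t^{n-i}}]$. Applying $\ad A(\a,n)$ to $[e_a,e_{a^{-1}}]=\a$ gives $f_a(n)=f_a(0)$. If $a,b,c$ lie over roots of $P$ and $abc=1$, the Jacobi identity gives $f_a(i)+f_b(j)+f_c(n-i-j)=0$. So $f_a(i+1)-f_a(i)$ is independent of $i$, and $f_a$ is constant. The same identity shows that Lemma \ref{gen}(ii) applies to $\a\mapsto A(\a,n)$.

(ii) By (i), $[A(\xi,m),A(\eta,n)]=m(\xi,\eta)\delta_{m,-n}\,p$, and $p$ acts on $\LL^U$ by $1$. A product of these operators of total degree greater than $1-\b^2/2$ kills $\LL_\b\sub\LL^U$. So $\LL^U$ is a Fock space tensored with the space $\Omega$ of vacuum vectors \cite[Theorem 1.7.3]{FLM}.

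Let $\a$ run over a subsystem of type $A_2$ in $\D\cap P$. By (i), the $e_{at^n}$ define an integrable action of level one of affine $\mathfrak{sl}_3$ on $\LL^U$, in which each vector generates a module in category $\mathcal O$. So $\LL^U$ is a direct sum of standard modules of level one \cite[Theorem 10.7]{K1}. Their realization in \cite{FK} gives
$$\sum_n(\ad e_{at^n})z^{-n-1}=E^-(\a,z)E^+(\a,z)X_az^\a,$$
where $X_{-a}=-X_a$, $X_aX_{a^{-1}}=1$, and $X_aX_b=X_{ab}$ if $(\a,\b)=-1$. By (i), $X_a$ commutes with all $A(\xi,n)$, $n\neq0$, so it acts on $\Omega$.

The relation $X_aX_b=(-1)^{(\a,\b)}X_bX_a$ holds for $|(\a,\b)|\leq1$, and hence always by Lemma \ref{gen}(i). So the operators $a\ot X_a$ on $V_P\ot\Omega$ commute and depend only on $\a$. Lemma \ref{gen}(ii), applied to them, extends $a\mapsto X_a$ to a representation of the preimage of $P$ in $\hat Q$. The required isomorphism is $fb\ot w\mapsto fX_bw$.
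\end{proof}

It follows that $M^U=V_P\ot(M\cap W^U)$ for every submodule $M$. For a plane $U_i$ we write $t_i,s_i,A_i$ in place of $t,s,A$.

\begin{Lemma}\label{tools}
(i) Let $U_i,U_j$ be orthogonal planes, $\xi\in(U_i\op U_j)^\perp+\Z p_j$ and $n\neq0$. Then $A_i(\xi,n)$ acts on $\LL^{U_j}$ as $\Res_z\xi(z)Y(t_i^n,z)$, with the convention $p_j(z):=z^{-1}$.

(ii) If $M$ is a module with $M^U=0$, then $M=M_0$.

(iii) Let $r$ be a homogeneous Lie polynomial of nonzero weight in elements $e_a$ whose roots are all orthogonal to a plane $U$. If $r$ vanishes in one $R$-graded Lie algebra, then it vanishes in all of them.
\end{Lemma}
\begin{proof}
(i) It suffices to take $\xi=\a+mp_j$ with $\a$ a root in $(U_i\op U_j)^\perp$. Then $A_i(\xi,n)$ acts as
$$[(at_i^n)_{(m)},(a^{-1})_{(-m)}]=\big((\a+np_i)(-1)t_i^n\big)_{(0)}+m(t_i^n)_{(-1)}.$$
The vector $np_i(-1)t_i^n=L_{-1}t_i^n$ contributes nothing.

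(ii) Suppose $M_\g\neq0$ with $\g\neq0$. If $\g\notin\Z p$, Lemma \ref{free} gives a root with $(\a,\g)<0$ and $(\g+\a,p)=1$. Then $M^U\neq0$ by (\ref{sl2}). If $\g\in\Z p$, first replace $\g$ by $\g+\a$ for a root with $(\a,\g)<0$.

(iii) Let $\b$ be the weight of $r$. There is a root with $(\a,p)=1$ and $(\a,\b)<0$. So by (\ref{sl2}), $r=0$ if and only if $r$ kills $\LL^U=V_{U^\perp}\ot W^U$. Here $W^U\neq0$, as it contains $e_s$, and $r$ acts on the first factor by an operator independent of $\LL$.
\end{proof}

\subsection{The coordinate algebra of $\LL$}
Fix mutually orthogonal planes $U_0,\dots,U_3$, and write $p,q,t,s$ for $p_0,q_0,t_0,s_0$. Put
$$V:=V_{U_0^\perp},\qquad W:=W^{U_0},\qquad \vac:=e_s\in W_0,\qquad W^i:=W^{U_i}.$$
Let $i\in\{1,2,3\}$ and $w\in W^i_N$. The element $w_n:=t^n\ot w$ of $\LL^{U_i}$ has weight $\b_w+np$, where $\b_w:=q_i+(1-N)p_i$. By Definition \ref{def}(i),
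$$w(z):=\sum_n(\ad w_n)z^{-n-1}$$
is a field on $\LL^{U_0}=V\ot W$. Computing in $\LL^{U_i}$, we find $[e_{at^m},w_n]=0$ for all roots $\a\in(U_0\op U_i)^\perp$. So $w(z)$ acts only on the tensor factor $V_{U_i}\ot W$. For $u\in W$, let $\bar w(z)u$ be the coefficient of $t_i^{-N}s_i\in V_{U_i}$ in $w(z)u$. Then $\bar w(z)=\sum_n\bar w_nz^{-n-1}$ is a field on $W$.

\begin{Lemma}\label{state}
The map $w\mapsto\bar w_{-1}\vac$ is a bijection $W^i_N\to W_N$.
\end{Lemma}
\begin{proof}
Take $i=1$. Let $K^0$ be the subspace of $\bigoplus_{j,k}\LL_{q_0+q_1+jp_0+kp_1}$ killed by all $A_0(\xi,n)$ with $n>0$ and $\xi\in(U_0\op U_1)^\perp+\Z p_1$. In $V\ot W$ it is spanned by the vectors $ft_1^ks_1\ot u$, with $f$ a polynomial in the $p_1(-n)$. The vectors without constant term form the subspace $K^0_+:=\sum_{n>0}A_0(p_1,-n)K^0$. Define $K^1$ and $K^1_+$ by exchanging the two planes.

On $K^1$ we have $Y(t_0^n,z)=z^nE^-(np_0,z)t_0^n$, and $\xi(z)$ has at most a simple pole. So Lemma \ref{tools}(i) gives $K^1\sub K^0$, and $A_0(p_1,-n)K^1\sub K^1_+$ for $n>0$. By symmetry, $K^0=K^1$ and $K^0_+=K^1_+$.

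In $\LL^{U_1}$ we have $[w_{-1},e_s]=-st^{-1}\ot w$. Hence $w\mapsto[w_{-1},\vac]$ identifies $W^1_N$ with the part of weight $q+\b_w$ of $K^1/K^1_+$. The same part of $K^0/K^0_+$ is identified with $W_N$ by the constant term.
\end{proof}

\begin{Lemma}\label{local}
Let $w\in W^i$ and $w'\in W^j$ be homogeneous, with $i\neq j$. Then $w(z)$ is local with $w'(z)$ and with all vertex operators of $V$. Both $w(z)$ and $\bar w(z)$ are local with $\bar w'(z)$.
\end{Lemma}
\begin{proof}
Let $x_n$ be either $w'_n$, or $e_{at^n}$ for a root $\a\in U_0^\perp$ with $(\a,p_j)=1$. Let $\b$ be the weight of $x_0$. Put $c:=1+(\b,p_i)$ and $D:=\ad A_0(p_i-cp_j,1)$. Lemma \ref{tools}(i) and Proposition \ref{chart}(i) give $Dw_m=w_{m+1}$ and $Dx_n=-x_{n+1}$. Therefore
$$D^k[w_m,x_n]=\sum_l(-1)^l\binom kl[w_{m+k-l},x_{n+l}].$$

The weight $\g$ of $[w_m,x_n]$ satisfies $(\g,p_j)=1$, $(\g,p_i)=c$ and $(\g,p)=0$. On such weight spaces of $\LL^{U_j}$, the operator $D$ is
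$$\Res_z\Big(\sum_{l\neq0}p_i(l)z^{-l-1}\Big)E^-(p,z)E^+(p,z)\,t.$$
All operators in this expression commute, and each monomial contains an annihilation operator. So $D^k\LL_\g=0$ for $k>1-\g^2/2$. Since $\g^2$ is independent of $m$ and $n$, the fields $w(z)$ and $x(z)$ are local.

Changing the signs of $p_j,q_j$ covers the roots with $(\a,p_j)=-1$. These root fields generate $V$, so Dong's lemma applies. The last assertion follows by taking matrix coefficients in $V_{U_j}$ and then in $V_{U_i}$.
\end{proof}

\begin{Lemma}\label{model}
Suppose that $\LL=\LL(W')$. Then $W$ and $W^i$ are identified with $W'$, so that $w(z)$ is the vertex operator of a primary vector of weight one in $V_{U_i}\ot W'$, and $\bar w(z)=Y(w,z)$.
\end{Lemma}
\begin{proof}
By Lemma \ref{GT} we may identify $V\ot W'$ with $\LL^{U_0}$, sending a vector $u$ of conformal weight $h$ to the element of $T$ with constant term $t^{-h}s\ot u$. Let $x\in V\ot W'$ be primary of weight one. Then $t^n\ot x\in\mathcal P$, and this element acts by $\Res_zY(t^n,z)Y(x,z)$. This operator preserves the sum of the spaces $T$, and acts on constant terms as $x_{(n)}$. Taking $x=a$, we see that our identification is that of Proposition \ref{chart}, with $W=W'$. The same applies to $U_i$.

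It follows that $w_n=t^n\ot\tilde w$, where $\tilde w\in V_{U_i}\ot W'$ is the primary vector which involves only the $p_i(-m)$ and has constant term $t_i^{-N}s_i\ot w$. Hence $w(z)=Y(\tilde w,z)$. Only the constant term of $\tilde w$ contributes to $\bar w(z)$.
\end{proof}

Put $P:=(U_0\op U_3)^\perp$. By a {\it matrix coefficient} of an operator on $V\ot W=V_{U_3}\ot V_P\ot W$ we mean the operator on $V_P\ot W$ obtained from a homogeneous vector and a homogeneous functional of $V_{U_3}$.

\begin{Lemma}\label{vir}
The Virasoro algebra acts on $W$ with central charge $26-d$ by operators $L_m$ with the following properties, where $S_m:=L_m^P+L_m$.

(i) $L_m\vac=0$ for $m\geq-1$, and $L_0$ acts on $W_N$ by $N$.

(ii) $[S_m,w(z)]=\partial(z^{m+1}w(z))$ for $w$ in $W^1$ or $W^2$.

(iii) For $n\neq0$, each matrix coefficient of $A_3(q,n)$ is a linear combination of the $S_m$ and the identity.

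(iv) The $L_m$ preserve $M\cap W$ for every submodule $M$.
\end{Lemma}
\begin{proof}
{\bf Step 1.} Put $X:=A_3(q,n)$ and let $w\in W^i$, $i=1,2$. Lemma \ref{tools}(i), applied in $\LL^{U_i}$, gives
$$[X,w_j]=j\,t_3^nt^j\ot w=j[A_3(p_i,n),w_j],\qquad [A_0(p_i,m),w_j]=w_{j+m}.$$
On $\LL^{U_0}$, the element $A_3(p_i,n)$ acts as $\Res_zp_i(z)Y(t_3^n,z)$. Hence
$$[X,x(z)]=-\partial\big(z\,Y(t_3^n,z)\,x(z)\big)$$
for $x(z)=w(z)$. By Proposition \ref{chart}(i) for $U_3$, the same formula holds for the root fields $x(z)$ of $P$.

Let $\Theta$ be a matrix coefficient of $X$. The corresponding coefficient of $Y(t_3^n,z)$ has the form $cz^m$, and $[\Theta,x(z)]=-c\,\partial(z^{m+1}x(z))$. Let $S_m$ be $-\Theta$ in the following case: $n=1$, the vector is an element $b$ over $mq_3$, and the functional is the coefficient of $t_3b$. Then $S_m$ has degree $-m$ and $[S_m,x(z)]=\partial(z^{m+1}x(z))$.

Call an operator on $V_P\ot W$ {\it central} if it commutes with all these fields $x(z)$. Such an operator acts only on $W$ and commutes with the $\bar w(z)$. By Lemma \ref{state} it is zero if it kills $\vac$. The operators $\Theta+cS_m$ and $[S_m,S_k]-(m-k)S_{m+k}$ are central.

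{\bf Step 2.} Suppose that $\LL=\LL(\Vir)$. By Lemma \ref{model} a central operator commutes with the Virasoro operators of $\Vir$, so it is a scalar. Also $S_m$ differs by a central operator from the $m$-th Virasoro operator of $V_P\ot\Vir$. The latter algebra has central charge $(d-4)+(26-d)=22$. So after adding a constant to $S_0$ we have
\begin{equation}\label{rel}
\begin{gathered}
S_m\vac=0\ \ (m\geq-1),\qquad \Theta+cS_m=c_\Theta\in\C,\\
[S_m,S_k]=(m-k)S_{m+k}+\tfrac{22}{12}(m^3-m)\delta_{m,-k}.
\end{gathered}
\end{equation}

{\bf Step 3.} Let $\LL$ be arbitrary, and add the same constant to $S_0$. The element $X$ is a Lie polynomial in root vectors of $U_0\op U_2\op U_3$. A weight space of $\LL^{U_0}$ involves only a finite dimensional subspace of $V_{U_2\op U_3}$, which can be chosen independently of $\LL$. By the density theorem, a homogeneous operator of rank one on $V_{U_3}$ acts there as a polynomial in the coefficients of the root fields of $U_2\op U_3$. Consequently, on each weight space, $\Theta$ is a polynomial in the $\ad e_a$ with $\a\in U_0\op U_2\op U_3$, and this polynomial does not depend on $\LL$.

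These roots are orthogonal to $U_1$. By Lemma \ref{tools}(iii), the relations (\ref{rel}) hold in $\LL$ on the vector $\vac$. By Step 1 they hold identically.

The operator $L_m:=S_m-L_m^P$ commutes with the root fields of $P$, so it acts only on $W$. The $L_m$ satisfy the Virasoro relations with central charge $22-(d-4)$. We have now proved everything except the assertion on $L_0$. By (ii), $S_0$ fixes $[w_{-1},\vac]$. The constant term of this vector is $t_i^{-N}s_i\ot\bar w_{-1}\vac$, on which $L_0^P$ acts by $1-N$. So $L_0$ acts on $\bar w_{-1}\vac$ by $N$.
\end{proof}

\begin{Proposition}\label{coord}
There is a unique coordinate algebra structure on $W$ with vacuum $\vac$, Virasoro operators $L_m$, and $Y(\bar w_{-1}\vac,z)=\bar w(z)$ for $w\in W^1$. Moreover:

(i) for $w\in W^1$, the field $w(z)$ is the vertex operator of $[w_{-1},\vac]\in V\ot W$;

(ii) the coordinate algebra of $\LL(W')$ is $W'$;

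(iii) the operators $L_m$ do not depend on the choice of $U_3\sub U_0^\perp$.
\end{Proposition}
\begin{proof}
The operator $L_{-1}^P$ kills the vacuum of $V_P$, and its image has no constant terms. So Lemma \ref{vir}(ii) gives $[L_{-1},\bar w(z)]=\partial\bar w(z)$ for $w$ in $W^1$ or $W^2$.

Given a homogeneous $u\in W$, Lemma \ref{state} now provides $w\in W^1$ and $w'\in W^2$ with $\bar w(z)\vac=\bar w'(z)\vac=e^{zL_{-1}}u$. Both fields are local with those coming from $W^3$, so they are equal by the uniqueness principle. By Lemma \ref{local} the fields $Y(u,z)$ are therefore mutually local, and $W$ is a vertex algebra.

The field $w(z)$ is local with $\sum S_mz^{-m-2}$ by Lemma \ref{vir}(ii), and with $\sum L_m^Pz^{-m-2}$ by Lemma \ref{local}. So $\sum L_mz^{-m-2}$ is local with all $\bar w(z)$. By the uniqueness principle it equals $Y(L_{-2}\vac,z)$. Thus $W$ is a coordinate algebra. The uniqueness principle also gives (i), since $w(z)$ is translation covariant and local with all vertex operators of $V\ot W$.

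An operator of nonzero degree which commutes with all vertex operators of a coordinate algebra is zero, because it commutes with $L_0$. In (ii), the vertex operators agree by Lemma \ref{model}. The two Virasoro actions both satisfy Lemma \ref{vir}(ii), so they agree as well.

For (iii), note that the definition of $L_m$ involves only $U_0$ and $U_3$. Let $L_m'$ come from $U_3'$. By Lemma \ref{free} we may choose $U_1$ orthogonal to both $U_3$ and $U_3'$. Then $L_m-L_m'$ commutes with $\bar w(z)$ for $w\in W^1$, so it vanishes for $m\neq0$. Also $L_0=L_0'$.
\end{proof}

\section{Root graded Lie algebras -- recognition theorem}
We keep the above notation and call $(\b,p)$ the {\it level} of $\b$. For a submodule $M$ we put $W(M):=M\cap W$. So far we have described only the weight spaces of level one. We now show that they control all of $\LL$.

\subsection{Submodules and brackets}
\begin{Lemma}\label{word}
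Let $W'\sub W$ be a Virasoro submodule, and put $N:=V\ot W'$. Let $\a_1,\dots,\a_k$ be roots, $k\leq3$, and suppose that $\b$ and $\b':=\b+\sum\a_i$ have level one. Assume that some $\lam\in Q$ of level zero satisfies $(\lam,\a_i)\geq0$ for all $i$, and either $(\lam,\b)>0$ or $(\lam,\b')<0$. Then $\Theta:=e_{\a_k}\cdots e_{\a_1}$ maps $N_\b$ into $N$.
\end{Lemma}
\begin{proof}
Choose a plane $U'\sub U_0^\perp$ orthogonal to $\b$ and the $\a_i$, and put $N':=N\cap\LL^{U'}$. Then $N'$ is stable under all the Heisenberg operators $A'(\xi,n)$ of $U'$. For $\xi\perp p$ this follows from Lemma \ref{tools}(i). For $\xi=q$ it follows from Lemma \ref{vir}(iii) and Proposition \ref{coord}(iii).

The space $N'$ is also stable under $e_{\a+mp+np'}$ for all roots $\a\in(U_0\op U')^\perp$, and the roots $\a+mp$ span $p^\perp\cap U'^\perp$. Hence, inside $V_{U'^\perp}\ot W^{U'}$, the space $N'$ is the level one part of $V_{U'^\perp}$ tensored with a subspace of $W^{U'}$. The operator $\Theta$ acts on the first factor and preserves the level. So $\Theta N'\sub N'$.

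Let $\a\in\lam+U'$ be a root with $(\a,p')=\pm1$. Then $e_\a$ commutes with $\Theta$, and $e_{\pm\a}$ preserve $N$ by Proposition \ref{chart}(ii). If $(\lam,\b)>0$, take $(\a,p')=-1$. By (\ref{sl2}), $N_\b=e_\a N'_{\b-\a}$, so $\Theta N_\b\sub e_\a N'\sub N$. If $(\lam,\b')<0$, take $(\a,p')=1$. Then $e_\a\Theta N_\b\sub\Theta N'\sub N$, and $e_\a$ is injective on $(\LL^{U_0}/N)_{\b'}$.
\end{proof}

\begin{Proposition}\label{subm}
Every Virasoro submodule $W'$ of $W$ equals $W(M)$ for some submodule $M$ of $\LL$.
\end{Proposition}
\begin{proof}
Put $N:=V\ot W'$.

{\bf Step 1.} Let $\g\notin\Z p$. Call a root $\a$ {\it admissible} for $\g$ if $\g-\a$ has level one, $(\a,\g)>0$, and $\a\notin\QQ\g+\QQ p$. Such roots exist by Lemma \ref{free}. Apply Lemma \ref{word} with $\lam\perp p,\a$ and $(\lam,\g)>0$. It shows that $e_{-\a}e_\a$ preserves $N_{\g-\a}$. So by (\ref{sl2}),
$$M_\g^\a:=e_\a N_{\g-\a}=\{x\in\LL_\g\mid e_{-\a}x\in N\}.$$

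{\bf Step 2.} Let $\rho$ be a root, and suppose that neither $\g$ nor $\g':=\g+\rho$ lies in $\Z p$. The image of $\rho$ in $Q/\Z p$ is primitive, since $\rho=kv+jp$ implies that $k$ divides $\rho^2/2=1$. Hence the segment from $\g$ to $\g'$ does not meet $\QQ p$.

Let $\a,\a'$ be admissible for $\g,\g'$ and linearly independent modulo the span of $p,\g,\rho$. There is $\lam\perp p,\a,\a'$ such that $(\lam,\g)$ and $(\lam,\g')$ are nonzero and have the same sign. Replacing $\lam$ by $-\lam$ if necessary, we have $(\lam,\rho)\geq0$. Lemma \ref{word} now applies to $e_{-\a'}e_\rho e_\a$ and gives $e_\rho M_\g^\a\sub M_{\g'}^{\a'}$.

The same argument without $\rho$ gives $M^\a_\g=M^{\a'}_\g$ when $\a,\a'$ are independent modulo $p,\g$. Any two admissible roots can be compared with a third one which is free over them. So $M_\g:=M_\g^\a$ is independent of $\a$, and $e_\rho M_\g\sub M_{\g'}$. If $\g$ has level one, choose $\a$ by Lemma \ref{free} with $P=U_0^\perp$. Then $e_{\pm\a}$ preserve $N$, so $M_\g=N_\g$.

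{\bf Step 3.} Put $M_{np}:=\sum_{\rho\in\D}e_\rho M_{np-\rho}$ and $M:=\bigoplus_\g M_\g$. It remains to show that $e_\sigma e_\rho x\in M$ for all roots $\sigma,\rho$ and all $x\in M_{np-\rho}$. If $|(\sigma,\rho)|\leq1$, then $np-\rho+\sigma\notin\Z p$, and $[e_\sigma,e_\rho]$ is zero or a root vector. So $e_\sigma e_\rho x=e_\rho e_\sigma x+[e_\sigma,e_\rho]x$ lies in $M$ by Step 2. Again by Step 2, the set of $\sigma$ with $e_\sigma e_\rho x\in M$ is closed under adding two roots whose product is $-1$. By Lemma \ref{gen}(i) it is all of $\D$.
\end{proof}

\begin{Proposition}\label{bracket}
Let $M,M',M''$ be submodules, and suppose that $u_{(n)}u'\in W(M'')$ for all $u\in W(M)$, $u'\in W(M')$ and $n\in\Z$. Then $[M_\b,M'_\g]\sub M''$ whenever $\b$, $\g$ and $\b+\g$ are nonzero.
\end{Proposition}
\begin{proof}
Call $(\b,\g)$ {\it good} if the inclusion holds. For $w\in M\cap W^1$ we have $[w_{-1},\vac]\in V\ot W(M)$. By Proposition \ref{coord}(i), $[w_n,M'^{\,U_0}]\sub M''$. The set of $x\in M$ with $[x,M'^{\,U_0}]\sub M''$ is stable under the elements of $\fg$ of level zero. These include all $A_1(\xi,n)$, and the coefficients of the root fields of $p^\perp\cap U_1^\perp$ on $\LL^{U_1}$. Hence $(\b,\g)$ is good if
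\begin{equation}\label{good}
(\b,p)=0,\qquad(\b,p_1)=1,\qquad(\g,p)=1.
\end{equation}

Suppose that $\b,\g$ are linearly independent. Take a root $\a$, free over $p,p_1,\b,\g$, with $(\a,\b)$ and $(\a,\g)$ large. Then $e_\a M_\b=0$ and $M'_\g=e_\a M'_{\g-\a}$. So $(\b,\g)$ is good if $(\b,\g-\a)$ is good. Likewise it is good if $(\b-\a,\g)$ is good. After one replacement of each kind, $p,p_1,\b,\g$ are linearly independent. From then on we can also prescribe $(\a,p)$ and $(\a,p_1)$, so two more replacements lead to (\ref{good}).

Finally let $\b,\g$ be proportional. Take $\a$ free over them with $(\a,\b+\g)<0$. The pairs $(\b+\a,\g)$ and $(\b,\g+\a)$ are good, so $e_\a[M_\b,M'_\g]\sub M''$. Now apply (\ref{sl2}) to $\LL/M''$.
\end{proof}

\subsection{The main theorem}
We denote the center of $\LL$ by $Z(\LL)$. Isomorphisms of $R$-graded Lie algebras are required to preserve the elements $e_a$.

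\begin{Theorem}\label{main}
Let $Q$ be a nondegenerate even lattice of rank $d$ containing six orthogonal hyperbolic planes.

(i) If $W$ is a nonzero, nonnegatively graded conformal vertex algebra of central charge $26-d$, then $\LL(W)$ is an $R$-graded Lie algebra.

(ii) For every $R$-graded Lie algebra $\LL$ there is such a $W$, unique up to isomorphism, with
$$\LL/Z(\LL)\cong\LL(W)/Z(\LL(W)).$$
In particular $\LL_\b\cong(F\ot W)_{1-\b^2/2}$ for all $\b\neq0$.

(iii) The Lie algebra $\LL/Z(\LL)$ is simple if and only if $W$ is simple.
\end{Theorem}
\begin{proof}
Part (i) was proved in Subsection 3.1.

(ii) Let $W$ be the coordinate algebra of $\LL$, and put $\LL':=\LL(W)$. The product $\LL\times\LL'$ is $R$-graded by the diagonal elements $e_a$. Its coordinate algebra is $W\times W$, by Proposition \ref{coord}(ii). By Proposition \ref{subm} it has a submodule $M$ for which $W(M)$ is the diagonal. Then $M$ contains $e_s$, hence $p+q\in\fh$, hence all $e_a$ with $(\a,p+q)\neq0$. These roots span $\fh$, so $M$ contains $\fh$ and all $e_a$.

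Apply Lemma \ref{tools}(ii) to the kernels and cokernels of the two projections of $M$. It shows that $M_\b$ projects bijectively onto $\LL_\b$ and onto $\LL'_\b$ for $\b\neq0$. By Proposition \ref{bracket}, $[M_\b,M_\g]\sub M$ when $\b,\g,\b+\g$ are nonzero.

Let $\b,\g\neq0$ and $D\in[M_\b,M_{-\b}]$. If $\g\neq\pm\b$, the Jacobi identity gives $[D,M_\g]\sub M_\g$. If $\g=\pm\b$, write $M_\g=[e_a,M_{\g-\a}]$ with $\a$ free over $\g$ and $(\a,\g)>0$. The first case then gives the same conclusion. Hence
$$\LL'':=\bigoplus_{\b\neq0}M_\b\op\sum_{\b\neq0}[M_\b,M_{-\b}]$$
is a perfect subalgebra which projects onto both $\LL$ and $\LL'$. The kernels of the projections are ideals of weight zero, so they are central. This gives the required isomorphism. Uniqueness follows from Proposition \ref{coord}(ii), since factoring out the center does not change the coordinate algebra. The last assertion is (\ref{mult}).

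(iii) If $I$ is an ideal of $\LL$, then $W(I)$ is stable under the $\bar w(z)$, so it is an ideal of $W$. By Lemma \ref{tools}(ii), $W(I)=0$ exactly when $I$ is central, and $W(I)=W$ exactly when $I=\LL$.

Conversely, write a given ideal of $W$ as $W(M)$. By Proposition \ref{bracket}, $[\LL_\b,M_\g]\sub M$ when $\b,\g,\b+\g$ are nonzero. The argument used for $D$ above shows that $[\LL_0,M_\g]$ and $[[\LL_\b,M_{-\b}],\LL_\g]$ lie in $M_\g$ for $\b,\g\neq0$. So the ideal $I$ generated by the $M_\g$, $\g\neq0$, satisfies $W(I)=W(M)$.
\end{proof}

Let $\mathfrak p(Q)$ be the Lie algebra of physical states of $V_Q$ \cite{B1}. It consists of the primary vectors of weight one, modulo those in $L_{-1}V_Q$.

\begin{Corollary}\label{pres}
The Lie algebra $\mathfrak p(Q)$ is generated by the elements $e_a$, and hence coincides with the Lie algebra attached to $\D$ in \cite{SY}. As an algebra generated by $\fh$ and the $e_a$, it is defined by the relations $[\fh,\fh]=0$ and $[h,e_a]=(h,\a)e_a$, the relations of Definition \ref{def}(ii), and the vanishing of all weight spaces with $\b^2>2$.

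For $\b\neq0$, the dimension of $\mathfrak p(Q)_\b$ is the coefficient of $x^{1-\b^2/2}$ in
$$(1-x)\prod_{n\geq1}(1-x^n)^{1-d}.$$
Moreover $\mathfrak p(Q)$ is simple if and only if $d\neq26$.
\end{Corollary}
\begin{proof}
Let $\LL$ be defined by this presentation. We have homomorphisms $\LL\to\mathfrak p(Q)\to\LL(\Vir)$, so $\LL$ is $R$-graded. The second map, $v\mapsto v\ot\vac$, is injective. Indeed, as a module over the $L_{-n}$, $n>0$, the space $\Vir$ is induced from the trivial module of $\C L_{-1}$. So the coinvariants of $V_Q\ot\Vir$ are $V_Q/L_{-1}V_Q$.

A submodule of $\LL$ containing $\vac$ contains all $e_a$, so it is $\LL$. By Proposition \ref{subm}, the coordinate algebra $W$ of $\LL$ is generated by $\vac$ as a Virasoro module. Hence the induced map $W\to\Vir$ is bijective. By Lemma \ref{tools}(ii), both homomorphisms are bijective in nonzero weights. The dimension formula now follows from (\ref{mult}). In particular $\dim\LL_\a=1$ for $\a\in\D$. So $\LL_0=\sum_\a[e_a,\LL_{-\a}]=\fh=\mathfrak p(Q)_0$, and $\LL=\mathfrak p(Q)$ has no center.

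The universal Virasoro vertex algebra fails to be simple exactly at the central charges $1-6(m-n)^2/mn$ with coprime $m,n\geq2$ \cite{GK}. The only integer among these is $0$. Now apply Theorem \ref{main}(iii).
\end{proof}

\begin{Remark}
Six planes are what our general position arguments require, and we do not know the least possible number. One plane is not enough. The Kac--Moody algebra $E_{10}$ satisfies Definition \ref{def} for the even unimodular lattice of signature $(9,1)$. It has weights of norm $-6$ with multiplicities $726$ and $727$ \cite{KMW}, whereas in Theorem \ref{main} the multiplicity depends only on the norm.
\end{Remark}

\end{document}
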